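\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Exh}{\mathrm{Exh}}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Small spaces representing all analytic P-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Farkas and Plebanek showed that the ideals of unconditionally convergent subseries in Polish Abelian groups are the analytic P-ideals, and that those arising in Banach spaces are the non-pathological ones.

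We strengthen both theorems. Let $g$ tend to infinity arbitrarily slowly. (1) All analytic P-ideals are representable in one quasi-Banach sequence lattice $Q_g$ in which every sum of $n$ disjoint unit vectors has size at most $g(n)$. (2) All non-pathological analytic P-ideals are representable in one Banach sequence lattice $U_g$ with the same property. This is optimal: a subspace of a space with an unconditional basis represents all ideals from (1), respectively (2), iff it contains some $Q_g$, respectively some $U_g$.

We also prove that a quasi-Banach sequence lattice represents only non-pathological ideals iff it is L-convex, and that every $F_\sigma$ ideal representable in a polyhedral Banach space is summable.
\end{abstract}

\maketitle

\section{Introduction}

Every sequence $x=(x_n)_{n\in\om}$ in a complete metric Abelian group $X$ determines an ideal $\mc{I}_x$ on $\om$:
\[ A\in\mc{I}_x \iff \sum_{n\in A}x_n \text{ converges unconditionally.} \]
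Such ideals are called \emph{representable in $X$}. The real line gives the summable ideals. The main theorem of Borodulin-Nadzieja, Farkas and Plebanek \cite{BFP} says that Polish Abelian groups give exactly the analytic P-ideals, and that Banach spaces give exactly the non-pathological analytic P-ideals.

The group used in their proof is the ideal itself, and the Banach space is $\ell_\infty$. The latter can be replaced by $C[0,1]$, where explicit representations were found by Lopez-Abad, Olmos-Prieto and Uzc\'ategui-Aylwin \cite{LOU}. It was asked in \cite{BFP} whether a Banach space representing all non-pathological analytic P-ideals has to contain every separable Banach space. Borodulin-Nadzieja and Farkas \cite{BF} showed that each of these ideals is represented by an unconditional basis, so Pe\l czy\'nski's universal unconditional basis \cite{Pel} already yields a negative answer. That space is still very large; for instance, it contains every $\ell_p$. In the other direction, a result of Drewnowski and Labuda \cite{DL10} implies that such a space must contain $c_0$, while $c_0$ itself is too small \cite{BFP}. For related work on F-spaces see \cite{DL17}, and for the parallel theory of $F_\sigma$ ideals see \cite{MMU} and \cite{Leo}.

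This article is devoted to \textbf{two questions}: How small can a space representing all these ideals be? Can we recognize such spaces from their linear structure?

Section \ref{prelim} fixes the terminology. In Section \ref{lattices} we consider sequence lattices satisfying
\[ \|x_1+\dots+x_n\|\leq g(n)\max_{i\leq n}\|x_i\|\quad\text{for disjointly supported } x_1,\dots,x_n, \]
where $g$ tends to infinity as slowly as we wish. For bounded $g$ the only such lattice is $c_0$, up to isomorphism.

In Section \ref{main} we show that any unbounded $g$ is enough. There are a quasi-Banach lattice $Q_g$ and a Banach lattice $U_g$ satisfying this inequality such that
\begin{itemize}
\item[(1)] the ideals representable in $Q_g$ are exactly the analytic P-ideals;
\item[(2)] the ideals representable in $U_g$ are exactly the non-pathological analytic P-ideals.
\end{itemize}
In particular, the space in (2) may have a separable dual and contain no $\ell_p$.

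In Section \ref{converse} we prove that one cannot do better. A subspace of an order continuous Banach lattice (e.g.\ of a space with an unconditional basis) represents all non-pathological analytic P-ideals \emph{iff} it contains a copy of some $U_g$. The same holds for an arbitrary Banach space if we ask for representations by unconditional sequences. The spaces $Q_g$ play this role for the class of all analytic P-ideals. The point of the proof is that the ideals, although they only record which subseries converge, force linear copies of all lattices that are sufficiently close to $c_0$.

In Section \ref{Lconvex} we extend the remaining implication of the Banach space theorem from \cite{BFP}. For sequence lattices, the property which excludes pathological ideals turns out to be precisely Kalton's L-convexity, which is much weaker than local convexity.

It was shown in \cite{BFP} that tall $F_\sigma$ ideals representable in $c_0$ are summable. In Section \ref{polyhedral} we prove this, without tallness, for all polyhedral spaces. As a consequence, the characterization from Section \ref{converse} also holds for $C(K)$ spaces. We do not know whether it holds for every Banach space; this and related problems are stated in Section \ref{questions}.

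\section{Preliminaries}\label{prelim}

Ideals are proper and contain all finite sets. Any countably infinite set may serve in place of $\om$. A \emph{submeasure} is a monotone and subadditive function $\varphi\colon\mc{P}(\om)\to[0,\infty]$ which vanishes at $\emptyset$ and is finite on finite sets. All submeasures and measures in this article are \emph{lower semicontinuous}, that is, $\varphi(A)=\sup\{\varphi(F)\colon F\in[A]^{<\om}\}$. A submeasure is \emph{strictly positive} if it is positive on singletons, and \emph{non-pathological} if it is a pointwise supremum of measures. It suffices to check on finite sets that $\varphi$ is the supremum of the measures it dominates.

By Solecki's theorem \cite[Theorem 3.1]{Sol}, the analytic P-ideals are the ideals of the form
\[ \Exh(\varphi)=\Big\{A\sub\om\colon \lim_{n\to\infty}\varphi(A\setminus n)=0\Big\}. \]
Such an ideal is \emph{non-pathological} if $\varphi$ can be chosen non-pathological, and \emph{summable} if $\varphi$ can be chosen to be a measure. Adding the measure $A\mapsto\sum_{n\in A}2^{-n}$, we can always make $\varphi$ strictly positive. Then $\varphi(A\triangle B)$ is a complete metric on $\Exh(\varphi)$, and its topology refines the one inherited from $2^\om$.

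Our starting point is the following result.

\begin{thm}[{\cite[Theorems 4.1 and 4.4]{BFP}}]\label{bfp}
The analytic P-ideals coincide with the ideals representable in Polish Abelian groups. The non-pathological ones coincide with the ideals representable in Banach spaces.
\end{thm}

All vector spaces are real, and ``contains'' and ``embeds'' refer to linear isomorphic embeddings. By the Aoki--Rolewicz theorem (see \cite{KPR}), every quasi-norm is equivalent to a \emph{$p$-norm} for some $0<p\leq 1$, i.e.\ to a quasi-norm with $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. In particular, separable quasi-Banach spaces are Polish groups. For a sequence $x=(x_n)$ in a quasi-Banach space put
\[ N_x(A)=\sup\Big\{\Big\|\sum_{n\in F}x_n\Big\|\colon F\in[A]^{<\om}\Big\}. \]
Then $A\in\mc{I}_x$ iff $N_x(A\setminus n)\to0$. We say that $x$ \emph{represents} $\mc{I}_x$. We always assume that all $x_n$ are non-zero, since replacing each $x_n=0$ by $2^{-n}v$, for a fixed $v\neq0$, does not change the ideal.

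\begin{lem}\label{modulus}
If $\varphi$ is strictly positive and $\Exh(\varphi)=\mc{I}_x$, then there is a function $\de\colon(0,\infty)\to(0,1]$ such that for all $A\sub\om$ and $\eps>0$
\begin{equation}\label{eq:mod}
\varphi(A)\leq\de(\eps)\ \Rightarrow\ N_x(A)\leq\eps\qquad\text{and}\qquad N_x(A)\leq\de(\eps)\ \Rightarrow\ \varphi(A)\leq\eps.
\end{equation}
\end{lem}
\begin{proof}
This is a form of the well-known uniqueness of the Polish topology on $\Exh(\varphi)$. We can assume that the space is $p$-normed. Then $\psi=N_x^p$ is a strictly positive submeasure with $\Exh(\psi)=\Exh(\varphi)$. By symmetry, it is enough to rule out the existence of an $\eps>0$ and finite sets $F_k$ with $\varphi(F_k)\leq2^{-k}$ and $\psi(F_k)>\eps$. For such sets, strict positivity gives $\min F_k\to\infty$, and hence $\bigcup_kF_k\in\Exh(\varphi)\setminus\Exh(\psi)$.
\end{proof}

If \eqref{eq:mod} holds, we say that $x$ \emph{represents $\varphi$ with modulus $\de$}.

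A quasi-norm on the space $c_{00}$ of finitely supported sequences is \emph{monotone} if $|a|\leq|b|$ implies $\|a\|\leq\|b\|$. The completion of $c_{00}$ under such a quasi-norm is a \emph{sequence lattice}, and a \emph{Banach sequence lattice} if the quasi-norm is a norm. Its unit vectors are denoted by $e_n$; they need not be normalized. The equivalent $p$-norm can be chosen monotone. Up to isomorphism, sequence lattices are the quasi-Banach spaces with an unconditional basis. A sequence $(y_n)$ of non-zero vectors is \emph{$K$-unconditional} if
\[ \Big\|\sum_na_ny_n\Big\|\leq K\Big\|\sum_nb_ny_n\Big\|\quad\text{whenever } a,b\in c_{00}\text{ and }|a|\leq|b|, \]
and \emph{unconditional} if this holds for some $K$. For standard facts on Banach spaces and lattices we refer to \cite{LT1} and \cite{LT2}.

\section{Lattices close to $c_0$}\label{lattices}

\begin{df}
A \emph{gauge} is a non-decreasing unbounded function $g\colon[1,\infty)\to(1,\infty)$. A sequence lattice is a \emph{$g$-lattice with constant $C$} if
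\begin{equation}\label{eq:g}
\big\||x_1|\vee\dots\vee|x_n|\big\|\leq C\,g(n)\max_{i\leq n}\|x_i\|
\end{equation}
for all $n\geq1$ and $x_1,\dots,x_n\in c_{00}$. It is a \emph{$g$-lattice} if this holds for some $C$.
\end{df}

By monotonicity, it is enough to verify \eqref{eq:g} for disjointly supported vectors, in which case the left side equals $\|x_1+\dots+x_n\|$. For arbitrary vectors, \eqref{eq:g} gives $\|x_1+\dots+x_n\|\leq Cng(n)\max_i\|x_i\|$. With a constant in place of $g(n)$, the last inequality characterizes normable spaces. Thus for a slowly growing gauge, $g$-lattices are also close to being Banach spaces.

\begin{exa}\label{nolp}
Let $g(t)=2+\log t$. A Banach $g$-lattice contains no $\ell_p$, $1\leq p<\infty$, because a copy of $\ell_p$ would give a block sequence equivalent to the basis of $\ell_p$. By James' theorem its basis is shrinking, and so its dual is separable.
\end{exa}

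\begin{exa}\label{tsirelson}
For every gauge $g$ there is a reflexive Banach $g$-lattice. Let $T^*$ be the original Tsirelson space, which is reflexive, with its normalized basis $(e_k)_{k\geq1}$. Casazza and Odell \cite{CO} proved that its dual is naturally isomorphic to the modified Tsirelson space. By duality, there is a $C$ such that $\|x_1+\dots+x_n\|\leq C\max_i\|x_i\|$ whenever $x_1,\dots,x_n\in T^*$ have disjoint supports contained in $[n,\infty)$. Take an infinite set $M$ of positive integers with $|M\cap n|\leq g(n)$ for all $n\geq1$. Treating the coordinates below $n$ separately, we see that $(e_k)_{k\in M}$ spans a $g$-lattice with constant $C+1$.
\end{exa}

Our main examples come from submeasures. We first need to slow down their convergence to zero.

\begin{lem}\label{gamma}
For every gauge $G$ there is a non-decreasing $\gamma\colon(0,1]\to(0,1]$ such that $\gamma(1)=1$, $\lim_{t\to0}\gamma(t)=0$, and $\gamma(t)\leq G(s)\gamma(t/s)$ for all $t\in(0,1]$ and $s\geq1$.
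\end{lem}
\begin{proof}
Let $\theta=G(1)>1$. Choose $1=t_0>t_1>\dots$ tending to $0$ with $G(t_j/t_{j+1})\geq\theta^{j+1}$, and let $\gamma=\theta^{-j}$ on $(t_{j+1},t_j]$. Suppose that $t\in(t_{i+1},t_i]$ and $t/s\in(t_{j+1},t_j]$, so that $\gamma(t)/\gamma(t/s)=\theta^{j-i}$. If $j\leq i+1$, this is at most $\theta\leq G(s)$. Otherwise $s\geq t/t_j>t_{j-1}/t_j$, and hence $G(s)\geq\theta^j$.
\end{proof}

The two formulas below are modelled on the classical weak-type and Marcinkiewicz norms. Non-locally convex spaces built over submeasures were studied earlier in \cite{Kal} and \cite{DL09}.

\begin{prop}\label{construction}
Let $g$ be a gauge and $\varphi$ a strictly positive submeasure. Then $\Exh(\varphi)$ is represented by the unit vectors of a $g$-lattice with constant $1$. If $\varphi$ is non-pathological, this can be a Banach $g$-lattice.
\end{prop}
\begin{proof}
Fix $\eta\in(0,1)$ with $1+\eta<g(1)$, and let $G(s)=g(\max\{1,\eta s\})/(1+\eta)$. Then $G$ is a gauge, $G(n)\leq g(n)$, and $(1+\eta)G(n/\eta)=g(n)$. Take $\gamma$ from Lemma \ref{gamma}, and extend it by $\gamma(0)=0$ and $\gamma(t)=1$ for $t>1$. Notice that $\gamma(nt)\leq g(n)\gamma(t)$ for every $t\geq0$.

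\smallskip
The general case: For $x\in c_{00}$ let
\[ \|x\|=\sup_{t>0}\ t\,\gamma\big(\varphi(\{|x|>t\})\big). \]
This function is finite, homogeneous, monotone, and positive for $x\neq0$. Since
\[ \varphi\big(\{|x_1|\vee\dots\vee|x_n|>t\}\big)\leq n\max_{i\leq n}\varphi(\{|x_i|>t\}), \]
inequality \eqref{eq:g} holds with $C=1$. In particular $\|x+y\|\leq2g(2)\max\{\|x\|,\|y\|\}$, so we have defined a quasi-norm. For finite $F$ we have $\|\chi_F\|=\gamma(\varphi(F))$. Therefore $(e_n)$ represents $\Exh(\varphi)$.

\smallskip
The non-pathological case: For $t\in(0,1]$ let $M_t$ be the set of measures $\mu$ with $\mu(\om)\leq1$ and $\mu\leq\varphi/t$. Define a monotone norm by
\[ \|x\|=\sup\Big\{\gamma(t)\int|x|\,d\mu\colon t\in(0,1],\ \mu\in M_t\Big\}. \]
If $F$ is finite and $\nu\leq\varphi$ is a measure, then $(\nu\rest F)/\max\{t,\nu(F)\}\in M_t$. As $\varphi$ is non-pathological, it follows that $\sup_{\mu\in M_t}\mu(F)=\min\{1,\varphi(F)/t\}$. Writing $u=\min\{1,\varphi(F)\}$ and distinguishing $t\leq\sqrt u$ from $t>\sqrt u$, we obtain
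\[ \gamma(u)\leq\|\chi_F\|\leq\max\big\{\gamma(\sqrt u),\sqrt u\big\}. \]
Hence $(e_n)$ represents $\Exh(\varphi)$.

To check \eqref{eq:g}, let $x_1,\dots,x_n$ have disjoint supports $A_1,\dots,A_n$, and let $\mu\in M_t$. Put $\lambda_i=\max\{\mu(A_i),\eta/n\}$ and $\mu_i=(\mu\rest A_i)/\lambda_i$. Then $\sum_i\lambda_i\leq1+\eta$ and $\mu_i\in M_{\eta t/n}$. Since $\gamma(t)\leq G(n/\eta)\gamma(\eta t/n)$,
\[ \gamma(t)\int\Big|\sum_ix_i\Big|\,d\mu=\sum_i\lambda_i\gamma(t)\int|x_i|\,d\mu_i\leq G(n/\eta)\sum_i\lambda_i\|x_i\|\leq g(n)\max_i\|x_i\|.\qedhere \]
\end{proof}

\section{Representability in a single space}\label{main}

Universal submeasures were constructed by Hru\v{s}\'ak and Meza-Alc\'antara \cite{HM}. We also need a non-pathological version, so we include a proof which covers both cases. It is a tree construction of the kind familiar from the theory of universal bases \cite{Pel}.

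\begin{lem}\label{universal}
There is a strictly positive submeasure $\Phi$ on a countable set $T$ such that for every strictly positive submeasure $\varphi$ on $\om$ there is an injection $\iota\colon\om\to T$ with
\[ \varphi(A)\leq\Phi(\iota[A])\leq4\varphi(A)\quad\text{for all }A\sub\om. \]
There is also a strictly positive non-pathological submeasure $\Phi_{\mathrm{np}}$ which has this property for all strictly positive non-pathological $\varphi$.
\end{lem}
\begin{proof}
For the second statement, read ``non-pathological submeasure'' for ``submeasure'' throughout.

For $n\geq1$, the strictly positive submeasures on $n=\{0,\dots,n-1\}$ form a subset of a finite-dimensional space. Let $D_n$ be countable and dense in this subset. Let $T$ consist of all non-empty sequences $t=(\theta_1,\dots,\theta_n)$ such that $\theta_j\in D_j$, and $\theta_k(A)\leq2\theta_j(A)$ whenever $j\leq k\leq n$ and $A\sub j$. For such a $t$ and $B\sub T$ define
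\[ \varphi_t(B)=\theta_n\big(\{j<n\colon t\rest(j+1)\in B\}\big), \]
and let $\Phi=\sup_{t\in T}\varphi_t$. We have $\theta_n(\{n-1\})\leq\Phi(\{t\})\leq2\theta_n(\{n-1\})$. So $\Phi$ is a strictly positive submeasure.

Given $\varphi$, approximate $\frac32\varphi$ to find $\theta_n\in D_n$ with $\varphi\leq\theta_n\leq2\varphi$ on $\mc{P}(n)$. Then $\iota(n)=(\theta_1,\dots,\theta_{n+1})$ belongs to $T$. For every $n\geq1$ we have $\Phi(\iota[A])\geq\theta_n(A\cap n)\geq\varphi(A\cap n)$, which gives the first inequality. For the second, take $t=(\theta'_1,\dots,\theta'_n)\in T$, and let $j$ be the length of the longest common initial segment of $t$ and $(\theta_1,\theta_2,\dots)$. If $j=0$, then $\varphi_t(\iota[A])=0$. Otherwise
\[ \varphi_t(\iota[A])=\theta'_n(A\cap j)\leq2\theta_j(A\cap j)\leq4\varphi(A).\qedhere \]
\end{proof}

Let $Q_g$ be the lattice obtained by applying Proposition \ref{construction} to $\Phi$, and let $U_g$ be the Banach lattice obtained by applying it to $\Phi_{\mathrm{np}}$.

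\begin{thm}\label{single}
For every gauge $g$, the quasi-Banach space $Q_g$ and the Banach space $U_g$ are $g$-lattices with constant $1$, and the following hold for every ideal $\mc{J}$.
\begin{itemize}
\item[(1)] $\mc{J}$ is representable in $Q_g$ iff it is an analytic P-ideal.
\item[(2)] $\mc{J}$ is representable in $U_g$ iff it is a non-pathological analytic P-ideal.
\end{itemize}
In both cases the representing sequence can be chosen to consist of distinct elements of the basis.
\end{thm}
\begin{proof}
The ``only if'' parts follow from Theorem \ref{bfp}. For the ``if'' part of (1), write $\mc{J}=\Exh(\varphi)$ with $\varphi$ strictly positive, and take $\iota$ from Lemma \ref{universal}. Then $A\in\mc{J}$ iff $\iota[A]\in\Exh(\Phi)$ iff $\sum_{n\in A}e_{\iota(n)}$ converges unconditionally in $Q_g$. The same argument with $\Phi_{\mathrm{np}}$ gives (2).
\end{proof}

By Example \ref{nolp} we obtain the following.

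\begin{cor}
All non-pathological analytic P-ideals are representable in one Banach space which has an unconditional basis and a separable dual, and contains no $\ell_p$.
\end{cor}

\section{Characterization of spaces representing all ideals}\label{converse}

We now prove the converse of Theorem \ref{single}.

\begin{thm}\label{charB}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ contains $U_g$ for some gauge $g$;
\item[(ii)] there is a gauge $g$ such that $X$ contains every Banach $g$-lattice;
\item[(iii)] every non-pathological analytic P-ideal is represented by an unconditional sequence in $X$.
\end{itemize}
If $X$ embeds into an order continuous Banach lattice, in particular if it embeds into a Banach space with an unconditional basis, then they are also equivalent to
\begin{itemize}
\item[(iv)] every non-pathological analytic P-ideal is representable in $X$.
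\end{itemize}
\end{thm}

\begin{thm}\label{charQ}
For a quasi-Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ contains $Q_g$ for some gauge $g$;
\item[(ii)] there is a gauge $g$ such that $X$ contains every $g$-lattice;
\item[(iii)] every analytic P-ideal is represented by an unconditional sequence in $X$.
\end{itemize}
If $X$ embeds into a quasi-Banach space with an unconditional basis, then they are also equivalent to
\begin{itemize}
\item[(iv)] every analytic P-ideal is representable in $X$.
\end{itemize}
\end{thm}

The two theorems are proved together. Words in square brackets are to be read for Theorem \ref{charB} and omitted for Theorem \ref{charQ}. The first step is to make the modulus independent of the ideal.

\begin{lem}\label{uniform}
If $X$ satisfies {\em (iv)}, then there is a single function $\de$ such that every strictly positive [non-pathological] submeasure is represented in $X$ with modulus $\de$. If $X$ satisfies {\em (iii)}, the representing sequences can also be chosen unconditional.
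\end{lem}
\begin{proof}
Represent the ideal of the appropriate universal submeasure from Lemma \ref{universal} by a family $(w_t)_{t\in T}$, unconditional in case (iii). Let $\de_0$ be a modulus given by Lemma \ref{modulus}. If $\varphi$ and $\iota$ are as in Lemma \ref{universal}, then $(w_{\iota(n)})_{n\in\om}$ represents $\varphi$ with modulus $\de_0/4$.
\end{proof}

The additional assumption accompanying (iv) is used only through the next lemma, a version of the disjointification argument of Kadec and Pe\l czy\'nski \cite{KP}.

\begin{lem}\label{selection}
Let $W$ be a sequence lattice or an order continuous Banach lattice. Let $x_{k,i}\in W$, where $i\in\om$ and $k$ ranges over a finite or countable set. Assume that for every $k$
\[ \inf_i\|x_{k,i}\|>0\qquad\text{and}\qquad\sup_{F\in[\om]^{<\om}}\Big\|\sum_{i\in F}x_{k,i}\Big\|<\infty. \]
Then there are $i_k$ such that $(x_{k,i_k})_k$ is equivalent to a disjoint sequence in $W$, with a constant depending only on $W$. In particular, $(x_{k,i_k})_k$ is unconditional.
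\end{lem}
\begin{proof}
We work with a monotone $p$-norm, and let $k$ range over an initial segment of $\om$. We can regard $W$ as a solid space of measurable functions on a probability space $(S,P)$ such that
\begin{itemize}
\item[(a)] $\chi_S\in W$, and $\|u\chi_D\|\to0$ as $P(D)\to0$, for every $u\in W$;
\item[(b)] $x_{k,i}\to0$ in probability as $i\to\infty$, for every $k$.
\end{itemize}
Indeed, for a sequence lattice, rescale the basis so that $\sum_n\|e_n\|^p<\infty$, and put $P(\{n\})=2^{-n-1}$. Condition (b) holds because each coordinate of $x_{k,i}$ is summable in $i$. For an order continuous Banach lattice, pass to the closed ideal generated by the $x_{k,i}$, which has a weak unit. By \cite[Theorem 1.b.14]{LT2}, it is order isometric to a solid function space with continuous inclusions $L_\infty(P)\sub W\sub L_1(P)$. Then (a) follows from order continuity. Since $L_1$ has cotype $2$, we have $\sum_i\|x_{k,i}\|_{L_1}^2<\infty$, which gives (b).

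By recursion, choose $i_k$ and measurable sets $D_k$ so that $u_k=x_{k,i_k}/\|x_{k,i_k}\|$ satisfies
\[ \|u_k\chi_{S\setminus D_k}\|^p\leq2^{-k-4}\qquad\text{and}\qquad\|u_j\chi_{D_k}\|^p\leq2^{-k-4}\quad\text{for }j<k. \]
To do so, fix $\tau>0$ with $\|\tau\chi_S\|^p\leq2^{-k-4}$, let $D_k=\{|u_k|>\tau\}$, and take $i_k$ large enough to make $P(D_k)$ as small as (a) requires.

Let $v_k$ be the restriction of $u_k$ to $D_k\setminus\bigcup_{l>k}D_l$. These vectors are disjoint, and $\|u_k-v_k\|^p\leq2^{-k-3}$. In particular $\|v_k\|^p\geq7/8$. Therefore, for every finitely supported $a$,
\[ \Big\|\sum_ka_k(u_k-v_k)\Big\|^p\leq\frac14\max_k|a_k|^p\leq\frac27\Big\|\sum_ka_kv_k\Big\|^p. \]
So $(u_k)$ is equivalent to $(v_k)$, with a constant depending only on $p$.
\end{proof}

A sequence representing a bounded submeasure may well have unbounded sums. We remove this difficulty by averaging several copies of the submeasure.

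\begin{lem}\label{bounded}
Assume that $X$ satisfies {\em (iii)}, or {\em (iv)} together with the additional assumption, and let $\de$ be as in Lemma \ref{uniform}. Let $\varphi\leq1$ be a strictly positive [non-pathological] submeasure on a countable set $\Omega$. Then there are an unconditional family $(y_s)_{s\in\Omega}$ in $X$ and constants $c,L>0$ such that for all finite $F\sub\Omega$ and $\eps>0$:
\begin{itemize}
\item[(a)] $\|\sum_{s\in F}y_s\|\leq L$;
\item[(b)] if $\varphi(F)\leq\de(\eps)$, then $\|\sum_{s\in F}y_s\|\leq\eps$;
\item[(c)] if $\varphi(F)=1$, then $\|\sum_{s\in F}y_s\|\geq c$.
\end{itemize}
\end{lem}
\begin{proof}
Fix an integer $m\geq1/\de(1)$. For $A\sub\Omega\times m\times\om$ let
\[ \pi_l(A)=\{s\colon\exists\,i\ (s,l,i)\in A\}\qquad\text{and}\qquad\psi(A)=\frac1m\sum_{l<m}\varphi(\pi_l(A)). \]
Then $\psi$ is a strictly positive submeasure. It is non-pathological if $\varphi$ is. To see this, take a finite $A$ and measures $\mu_l\leq\varphi$, $l<m$. For each $l$ and $s\in\pi_l(A)$, put the mass $\mu_l(\{s\})/m$ on one point of the form $(s,l,i)\in A$. The resulting measure is dominated by $\psi$, and its value at $A$ is $\frac1m\sum_l\mu_l(\pi_l(A))$.

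Let $x=(x_{s,l,i})$ represent $\psi$ as in Lemma \ref{uniform}. Each of the $m$ sets $\Omega\times\{l\}\times\om$ has $\psi\leq1/m\leq\de(1)$, and hence $N_x\leq1$. So $L=N_x(\Omega\times m\times\om)$ is finite. Moreover, $\psi(\{(s,l,i)\})>0$ does not depend on $i$, so $\inf_i\|x_{s,l,i}\|>0$ by \eqref{eq:mod}. Consequently there are $i(s,l)$ and $K$ such that the family $(x_{s,l,i(s,l)})_{s,l}$ is $K$-unconditional. In case (iii) any choice works, and in case (iv) we apply Lemma \ref{selection}.

Put $y_s=\sum_{l<m}x_{s,l,i(s,l)}$. This family is $K$-unconditional and satisfies (a). For finite $F\sub\Omega$, the set $F'=\{(s,l,i(s,l))\colon s\in F,\ l<m\}$ satisfies $\psi(F')=\varphi(F)$, and
\[ N_x(F')/K\leq\Big\|\sum_{s\in F}y_s\Big\|\leq N_x(F'). \]
Now \eqref{eq:mod} gives (b), and also (c) with $c=\de(1/2)/K$.
\end{proof}

The main step is to encode the quasi-norm of a lattice in a submeasure. Let $Z$ be a sequence lattice with $\|e_k\|_Z=1$ for all $k$. For a finite $F\sub\om\times\om$ define $v(F)\in c_{00}$ and $\rho(F)$ by
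\[ v(F)_k=\max\{2^{-j}\colon(k,j)\in F\},\qquad\rho(F)=\|v(F)\|_Z, \]
where $\max\emptyset=0$. Notice that $v(F\cup F')=v(F)\vee v(F')$. We want a submeasure which is large when $\rho$ is large, but which tends to zero with $\rho$ at a prescribed, arbitrarily fast, rate.

Given $\de\colon(0,\infty)\to(0,1]$, put $d_r=\de(4^{-r})$ for $r\in\om$. Fix a strictly increasing sequence of integers $n_r\geq2^r/d_r$, and define a gauge by
\[ g_\de(t)=2^{r/2},\quad\text{where $r\geq1$ is least such that }t\leq n_r. \]

\begin{prop}\label{coding}
Let $Z$ be a [Banach] $g_\de$-lattice with normalized unit vectors. Then there are an $r_0$ and a strictly positive [non-pathological] submeasure $\varphi\leq1$ on $\om\times\om$ such that for every finite $F$:
\begin{itemize}
\item[(a)] if $r\geq r_0$ and $\rho(F)\leq2^{-r}$, then $\varphi(F)\leq d_r$;
\item[(b)] if $\rho(F)\geq1/2$, then $\varphi(F)=1$.
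\end{itemize}
\end{prop}
\begin{proof}
A \emph{brick} is a pair $(B,r)$, where $r\geq r_0$ and $B\sub\om\times\om$ is a finite set with $\rho(B)\leq2^{-r}$. We call $r$ its \emph{rank} and $d_r$ its \emph{cost}. Unions and covers refer to the sets $B$. A brick containing $(k,j)$ has rank at most $j$. A finite family of bricks is \emph{sparse} if, for every $r$, it has at most $n_r$ members of rank $r$.

\begin{claim}
We can choose $r_0\geq7$ so that the union $R$ of any sparse family satisfies $\rho(R)\leq1/8$.
\end{claim}

Indeed, let $R_r$ be the union of the members of rank $r$. By \eqref{eq:g}, $\rho(R_r)\leq Cg_\de(n_r)2^{-r}=C2^{-r/2}$. By the Aoki--Rolewicz theorem there are $q,C'>0$, depending only on $Z$, such that
\[ \rho(R)\leq\Big\|\sum_{r\geq r_0}v(R_r)\Big\|_Z\leq C'\Big(\sum_{r\geq r_0}2^{-qr/2}\Big)^{1/q}. \]
The right side tends to $0$ as $r_0\to\infty$, which proves the claim.

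\smallskip
The general case: For finite $F$ let $\varphi(F)$ be the minimum of $1$ and the infimum of the total costs of finite covers of $F$ by bricks (with $\inf\emptyset=\infty$). Extend $\varphi$ to infinite sets by taking suprema. This is a submeasure satisfying (a), and $\varphi(\{(k,j)\})\geq\min_{r\leq j}d_r>0$. A cover of total cost less than $1$ has fewer than $1/d_r$ members of rank $r$, so it is sparse. Thus $\varphi(F)<1$ implies $\rho(F)\leq1/8$, and (b) follows.

\smallskip
The Banach case: Let $\varphi$ be the supremum of all measures $\mu$ of total mass at most $1$ such that $\mu(B)\leq d_r$ for every brick $(B,r)$. Then $\varphi$ is non-pathological, (a) holds, and again $\varphi(\{(k,j)\})\geq\min_{r\leq j}d_r$.

To prove (b), assume that $F\neq\emptyset$ is finite and $\varphi(F)<1$. There are only finitely many bricks $(B,r)$ with $\emptyset\neq B\sub F$; list them as $(B_i,r_i)$, $1\leq i\leq M$. Consider the problem of maximizing $\mu(F)$ over measures $\mu$ supported on $F$, subject to $\mu(B_i)\leq d_{r_i}$ for all $i$. Since $\rho$ is monotone, such a $\mu$ satisfies $\mu(B)\leq d_r$ for every brick. If $\mu(F)\geq1$, then $\mu/\mu(F)$ would show that $\varphi(F)=1$. So the optimal value is at most $\varphi(F)<1$. By linear programming duality there are $c_i\geq0$ such that
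\[ \sum_ic_id_{r_i}<1\qquad\text{and}\qquad\sum_{i\colon s\in B_i}c_i\geq1\quad\text{for every }s\in F. \]

We round this fractional cover at random. Select the bricks independently, the $i$th one with probability $1-e^{-c_i}\leq c_i$. Every $s\in F$ is covered with probability at least $1-1/e$. The expected number of selected bricks of rank $r$ is less than $1/d_r$. By Markov's inequality, the selected family fails to be sparse with probability at most
\[ \sum_{r\geq r_0}\frac1{d_rn_r}\leq\sum_{r\geq7}2^{-r}=\frac1{64}. \]
Let $R$ be the union of the selected family if it is sparse, and $R=\emptyset$ otherwise. Then $\rho(R)\leq1/8$ always, and each $s\in F$ belongs to $R$ with probability at least $1-1/e-1/64>1/2$. Hence $v(F)\leq2\,\mathbb{E}\,v(R)$ coordinatewise. The norm of $Z$ is monotone and convex, so $\rho(F)\leq2\,\mathbb{E}\,\rho(R)\leq1/4$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{charB} and \ref{charQ}]
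The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) follow from Theorem \ref{single}, and (iii)$\Rightarrow$(iv) is trivial.

Assume (iii), or (iv) with the additional assumption. Equip $X$ with a $p$-norm and take $\de$ from Lemma \ref{uniform}. We show that $X$ contains every [Banach] $g_\de$-lattice $Z$. Rescaling the coordinates, we can assume that the unit vectors of $Z$ are normalized. Let $\varphi$ and $r_0$ be given by Proposition \ref{coding}. Apply Lemma \ref{bounded} to $\varphi$ to obtain a $K$-unconditional family $(y_{k,j})$ and constants $c,L$. Writing $y(F)=\sum_{s\in F}y_s$ for finite $F$, we have $\|y(F)\|\leq L$ and
\begin{align}
\rho(F)\leq2^{-r},\ r\geq r_0\ &\Rightarrow\ \|y(F)\|\leq4^{-r},\label{eq:up}\\
\rho(F)\geq1/2\ &\Rightarrow\ \|y(F)\|\geq c.\label{eq:low}
\end{align}
In particular $\|y_{k,j}\|\leq4^{-j}$ for $j\geq r_0$, so we can define
\[ z_k=\sum_{j\in\om}2^jy_{k,j}\in X. \]
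We claim that $e_k\mapsto z_k$ extends to an isomorphic embedding of $Z$.

Let $a\in c_{00}$ with $\|a\|_Z=1$; then $|a_k|\leq1$ for all $k$. For $J,r\in\om$ put
\[ u_J=\sum_k\sum_{j\leq J}a_k2^jy_{k,j}\qquad\text{and}\qquad F_r=\big\{(k,j)\colon j\leq J,\ |a_k|2^j\geq2^r\big\}. \]
The sets $F_r$ are finite, decreasing in $r$, and eventually empty. Moreover $v(F_r)\leq2^{-r}|a|$, so $\rho(F_r)\leq2^{-r}$. The coefficients of $u_J$ are bounded in absolute value by $2^{r_0}$ outside $F_{r_0}$, and by $2^{r+1}$ on $F_r\setminus F_{r+1}$. By unconditionality and \eqref{eq:up},
\[ \|u_J\|^p\leq K^p\Big(2^{r_0p}L^p+\sum_{r\geq r_0}2^{(r+1)p}4^{-rp}\Big). \]
This bound is finite and does not depend on $a$ or $J$.

On the other hand, if $a_k\neq0$, then the least $j\in\om$ with $2^{-j}\leq|a_k|$ satisfies $2^{-j}\geq|a_k|/2$. So for all large $J$ we have $v(F_0)\geq|a|/2$, and hence $\rho(F_0)\geq1/2$. The coefficients of $u_J$ have absolute value at least $1$ on $F_0$. By \eqref{eq:low},
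\[ \|u_J\|\geq\|y(F_0)\|/K\geq c/K. \]
Since $u_J\to\sum_ka_kz_k$ as $J\to\infty$, the claim follows, and with it (ii).
\end{proof}

Condition (ii) and Example \ref{tsirelson} show that copies of $c_0$ are not the only unavoidable subspaces.

\begin{cor}\label{reflexive}
If a closed subspace of an order continuous Banach lattice represents all non-pathological analytic P-ideals, then it has an infinite-dimensional reflexive subspace.
\end{cor}

The family of all $U_g$ cannot be replaced by one space. The next result needs no assumption on $X$.

\begin{cor}
If a Banach space $X$ represents all non-pathological analytic P-ideals, then $X$ does not embed into $U_g$ for some gauge $g$. Thus there is no smallest Banach space representing all these ideals.
\end{cor}
\begin{proof}
Take $\de$ from Lemma \ref{uniform}, let $g=g_\de$, and suppose that $X$ embeds into $U_g$. Fix $r\geq1$. Consider the submeasure
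\[ \psi(A)=\frac{|\{k\colon\exists\,i\ (k,i)\in A\}|}{n_r} \]
on $n_r\times\om$. It is strictly positive and non-pathological, so it is represented in $X$ with modulus $\de$ by some $x=(x_{k,i})$. For each $k$ we have $N_x(\{k\}\times\om)\leq4^{-r}$ and $\inf_i\|x_{k,i}\|>0$. Choose $i_k$ by Lemma \ref{selection}, and let $F=\{(k,i_k)\colon k<n_r\}$. Then $\psi(F)=1$. Using \eqref{eq:mod} and \eqref{eq:g} we get
\[ \de(1/2)<N_x(F)\leq C\,g(n_r)\,4^{-r}=C\,2^{-3r/2}, \]
where $C$ does not depend on $r$. This is impossible for large $r$.
\end{proof}

\section{Representability in L-convex lattices}\label{Lconvex}

By Theorem \ref{single}(1), pathological ideals appear in spaces which are almost normable. Nevertheless, they do not appear in $\ell_p$ or $L_p$ for any $0<p<1$. We now identify the relevant property.

Following Kalton \cite{Kal}, a quasi-Banach lattice is \emph{L-convex} if there is an $\eps\in(0,1)$ such that
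\[ \|u\|=1,\quad0\leq x_i\leq u,\quad\frac{x_1+\dots+x_n}{n}\geq(1-\eps)u\quad\Longrightarrow\quad\max_i\|x_i\|\geq\eps. \]
It is \emph{$q$-convex} if there is an $M$ with $\|(\sum_i|x_i|^q)^{1/q}\|\leq M(\sum_i\|x_i\|^q)^{1/q}$ for all finite families $(x_i)$. We use two results of Kalton \cite[Theorems 2.2 and 4.2]{Kal}:
\begin{itemize}
\item a quasi-Banach lattice is L-convex iff it is $q$-convex for some $q>0$;
\item a quasi-Banach lattice which embeds linearly into an L-convex one is L-convex.
\end{itemize}

\begin{thm}\label{Lthm}$ $
\begin{itemize}
\item[(a)] An ideal is representable in an L-convex quasi-Banach lattice iff it is a non-pathological analytic P-ideal.
\item[(b)] A sequence lattice represents only non-pathological ideals iff it is L-convex.
\end{itemize}
\end{thm}
\begin{proof}
(a): The ``if'' part holds because $U_g$ is $1$-convex. Conversely, let $x=(x_n)$ be a sequence in an L-convex lattice $W$ with a monotone $p$-norm. Let $Y$ be the sequence lattice defined by
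\[ \|a\|_Y=\sup\Big\{\Big\|\sum_nb_na_nx_n\Big\|\colon b\in[-1,1]^\om\Big\}. \]
It embeds isometrically into an $\ell_\infty$-sum of copies of $W$, and this sum inherits the convexity inequality of $W$. By Kalton's results, $Y$ is $q$-convex with some constant $M$, for some $q>0$. Every $b\in[-1,1]^\om$ can be written as $\sum_{j\geq1}2^{-j}(\chi_{B_j}-\chi_{C_j})$. Therefore $N_x(F)\leq\|\chi_F\|_Y\leq C_pN_x(F)$ for finite $F$, where $C_p$ depends only on $p$.

For $a\in c_{00}$ put
\[ \|a\|'=\inf\Big\{\sum_{i\leq n}\|a_i\|_Y^q\colon a_1,\dots,a_n\in c_{00},\ |a|\leq\sum_{i\leq n}|a_i|^q\Big\}. \]
This function is homogeneous, subadditive and monotone, and $M^{-q}\|\chi_F\|_Y^q\leq\|\chi_F\|'\leq\|\chi_F\|_Y^q$. So it is a norm, and the unit vectors of its completion represent $\mc{I}_x$. By Theorem \ref{bfp}, $\mc{I}_x$ is a non-pathological analytic P-ideal.

\smallskip
(b): The ``if'' part follows from (a). Let $X$ be a sequence lattice, with a monotone $p$-norm, which is not L-convex. Finitely many coordinates do not affect $q$-convexity, so no tail of the basis spans an L-convex lattice. Put $\eps_m=2^{-m-2}$. Take witnesses to the failure of L-convexity for $\eps_m$ in successive tails, and truncate them. We obtain vectors $u_m\geq0$ with pairwise disjoint finite supports $P_m$ and $\|u_m\|\geq1/2$. For each $m$ we also obtain finitely many vectors $0\leq x_{m,i}\leq u_m$ with $\|x_{m,i}\|<\eps_m$, whose average is at least $(1-\eps_m)u_m$.

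Let $y_n=u_m(n)e_n$ for $n\in P_m$, and let $B_{m,i}=\{n\in P_m\colon x_{m,i}(n)\geq u_m(n)/2\}$. Then $N_y(P_m)\geq1/2$ and $N_y(B_{m,i})\leq2\eps_m$. If a point of $P_m$ lies in $B_{m,i}$ for a proportion $f$ of the indices $i$, then $1-\eps_m\leq f+(1-f)/2$, so $f\geq1/2$. Hence $\mu(P_m)\leq2\max_i\mu(B_{m,i})$ for every measure $\mu$.

Suppose that the ideal $\mc{I}_y$ on $\bigcup_mP_m$ equals $\Exh(\psi)$, with $\psi$ strictly positive and non-pathological. Then $\psi(P_m)\leq2\max_i\psi(B_{m,i})$. By Lemma \ref{modulus}, the right side tends to $0$ while the left side is bounded away from $0$. This is a contradiction.
\end{proof}

\section{Representability in polyhedral spaces}\label{polyhedral}

There is another sense in which a Banach space can resemble $c_0$. A space $X$ has a \emph{countable boundary} if there are functionals $f_k$, $k\geq1$, of norm at most $1$ such that every $x\in X$ satisfies $\|x\|=|f_k(x)|$ for some $k$. Examples are $c_0$ and $C(K)$ for countable compact $K$. A space is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope. By a theorem of Fonf \cite{Fon}, every separable polyhedral space has a countable boundary.

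In contrast to Theorem \ref{single}, these spaces represent very few $F_\sigma$ ideals. For tall ideals and $X=c_0$, the next result is \cite[Theorem 5.7]{BFP}. A related theorem on the canonical bases of Schreier-type spaces is proved in \cite{BF}. Our argument is different. It is inspired by the proof that infinite-dimensional spaces whose norm locally depends on finitely many coordinates contain $c_0$ \cite{PWZ}.

\begin{thm}\label{poly}
Let $X\neq\{0\}$ be a Banach space which is polyhedral or has a countable boundary. An $F_\sigma$ ideal is representable in $X$ iff it is summable.
\end{thm}
\begin{proof}
Summable ideals are representable in $\mathbb{R}$, and hence in $X$. Conversely, let $\mc{J}=\mc{I}_x$ be $F_\sigma$, and suppose that it is not summable. Passing to the closed span of $x$, we can assume that $X$ has a countable boundary $(f_k)_{k\geq1}$. Define
\[ \nu_k(A)=\sum_{n\in A}|f_k(x_n)|,\qquad\varphi=\sup_k\nu_k,\qquad\psi=\sup_k\Big(1+\frac1k\Big)\nu_k. \]
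For finite $F$ we have $\varphi(F)=\max_{\sigma_n=\pm1}\|\sum_{n\in F}\sigma_nx_n\|$. Thus $N_x\leq\varphi\leq2N_x$ and $\mc{J}=\Exh(\varphi)$. We make three observations.

\smallskip
(1) \emph{If $A\in\mc{J}$, then $\varphi(A)=\nu_k(A)$ for some $k$.}

The map $\sigma\mapsto\sum_{n\in A}\sigma_nx_n$ is continuous on $\{-1,1\}^A$, so it has a value $z$ of maximal norm. Then $\varphi(A)\leq\|z\|$, and $\|z\|=|f_k(z)|\leq\nu_k(A)$ for some $k$.

\smallskip
(2) \emph{There is an $\eps>0$ such that $\varphi(A)\leq\eps$ implies $A\in\mc{J}$.}

Write $\mc{J}$ as a countable union of compact subsets of $2^\om$, and apply the Baire theorem to the metric $\varphi(A\triangle B)$ on $\mc{J}$. We obtain a compact $\mc{K}\sub\mc{J}$, a set $B\in\mc{J}$ and an $\eps>0$ such that $B\triangle F\in\mc{K}$ for all finite $F$ with $\varphi(F)\leq\eps$. If $\varphi(A)\leq\eps$, then $B\triangle A=\lim_nB\triangle(A\cap n)\in\mc{K}$, and so $A\in\mc{J}$. We fix this $\eps$.

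\smallskip
(3) \emph{For all $\eta\in(0,\eps]$, $\tau>0$ and $k_0,m\in\om$ there is a finite $G\sub\om\setminus m$ such that $\eta<\varphi(G)\leq2\eta$ and $\nu_k(G)<\tau$ for $k\leq k_0$.}

Let $D=\{n\colon\varphi(\{n\})>\eta\}$. The measure $\nu(A)=|A\cap D|+\sum_{k\leq k_0}\nu_k(A)$ is finite on every member of $\mc{J}$. As $\mc{J}$ is not summable, there is a $B\notin\mc{J}$ with $\nu(B)<\infty$. After removing finitely many points, $B\cap(m\cup D)=\emptyset$ and $\nu(B)<\tau$. By (2), $\varphi(B)>\eta$. Let $G$ be the shortest initial segment of $B$ with $\varphi(G)>\eta$.

\smallskip
We now construct finite sets $\emptyset=F_0\sub F_1\sub\dots$ with $\psi(F_n)<\eps$. Call a finite set $G$ \emph{admissible at step $n$} if $G\cap F_n=\emptyset$ and $\psi(F_n\cup G)<\eps$. Choose an admissible $G_n$ for which $\varphi(G_n)$ is at least half of the supremum of $\varphi$ over all admissible sets, and put $F_{n+1}=F_n\cup G_n$.

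The set $A=\bigcup_nF_n$ satisfies $\varphi(A)\leq\psi(A)\leq\eps$. So $A\in\mc{J}$ by (2). Since the sets $G_n\sub A$ are pairwise disjoint, $\varphi(G_n)\to0$. By (1) we have $(1+1/k)\varphi(A)\leq\eps$ for some $k$, and hence $\varphi(A)<\eps$. Choose $\eta\in(0,\eps]$ and $k_0\geq1$ such that
\[ \Big(1+\frac1{k_0}\Big)\big(\varphi(A)+2\eta\big)<\eps. \]
Given $n$, take $G$ from (3) which is disjoint from $F_n$, using $\tau=(\eps-\psi(F_n))/2$. Then
\[ \Big(1+\frac1k\Big)\nu_k(F_n\cup G)<\psi(F_n)+2\tau=\eps\quad\text{for }k\leq k_0, \]
while for $k>k_0$ the left side is at most $(1+1/k_0)(\varphi(A)+2\eta)$. So $G$ is admissible at step $n$. Therefore $\varphi(G_n)>\eta/2$ for every $n$, a contradiction.
\end{proof}

This allows us to extend the characterization from Section \ref{converse} to further classical spaces.

\begin{cor}\label{classical}
Let $X$ be a $C(K)$ space, a dual Banach space, or a $\sigma$-order complete Banach lattice. Then $X$ represents all non-pathological analytic P-ideals iff it contains some $U_g$. For $X=C(K)$ this happens iff $K$ is not scattered.
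\end{cor}
\begin{proof}
If $K$ is not scattered, then it maps continuously onto $[0,1]$, so $C(K)$ contains all separable Banach spaces. If $K$ is scattered, then each separable subspace of $C(K)$ embeds into $C(L)$ for a metrizable continuous image $L$ of $K$, and such an $L$ is countable. By Theorem \ref{poly}, $C(K)$ does not represent Farah's ideal, which is a non-pathological non-summable $F_\sigma$ P-ideal (see \cite[Section 1.11]{Far} and \cite{BFP}).

In the other two cases, assume that $X$ represents all non-pathological analytic P-ideals. Spaces not containing $c_0$ represent only $F_\sigma$ ideals \cite{DL10}, and the density zero ideal is not $F_\sigma$. So $X$ contains $c_0$. A dual space containing $c_0$ contains $\ell_\infty$ \cite[Proposition 2.e.8]{LT1}, and hence every $U_g$. A $\sigma$-order complete Banach lattice either contains $\ell_\infty$ or is order continuous \cite[Section 1.a]{LT2}, and in the latter case Theorem \ref{charB} applies. The reverse implication is Theorem \ref{single}.
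\end{proof}

\section{Some open questions}\label{questions}

\textbf{Arbitrary Banach spaces.} The lower estimate in the proof of Theorem \ref{charB} needs an unconditional selection of vectors. We have not been able to avoid this in general.

\begin{que}
Does every Banach space representing all non-pathological analytic P-ideals contain some $U_g$? Can such a space be $c_0$-saturated?
\end{que}

By Corollary \ref{reflexive} and Theorem \ref{poly}, a $c_0$-saturated example could neither embed into an order continuous Banach lattice nor be polyhedral.

\medskip
\textbf{Spaces with few $F_\sigma$ ideals.} The conclusion of Theorem \ref{poly} is an isomorphic invariant which passes to non-zero closed subspaces. It would be interesting to know whether it detects polyhedrality.

\begin{que}
Suppose that every $F_\sigma$ ideal representable in a separable Banach space $X$ is summable. Is $X$ isomorphic to a polyhedral space?
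\end{que}

\end{document}
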